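\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}

\newcommand{\F}{\Bbbk}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ext}{\bigwedge\nolimits}
\newcommand{\sym}[1]{\mathbb S_{#1}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sW}{\mathsf W}
\newcommand{\dih}{[H^{\la s\ra}]_{D_{2s}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ES}{\Tr^{\mathrm{ES}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
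\newtheorem{conjecture}[proposition]{Conjecture}

\title[The Johnson cokernel beyond the stable range]{The Johnson cokernel and the Enomoto-Satoh trace beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Conant proved that the order $s$ Johnson cokernel of a genus $g$ surface surjects onto the dihedral coinvariants of the traceless $s$-tensors when $g\gg s$. We prove this for all $s<g^2+g$. When $6s\leq (g-1)^2$, we show that the surjection detects every representation of size at least $s$ in the cokernel. With no bound on $s$, we show that every irreducible constituent of the dihedral coinvariants occurs in the cokernel as soon as $g\geq 4$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma_{g,1}$ be a genus $g$ surface with one boundary component, and let $H$ be its first homology over a field $\F$ of characteristic $0$. The Johnson homomorphism $\tau$ \cite{J,M} embeds the graded Lie algebra $\mathsf J$ of the Johnson filtration in the Lie algebra $\mathsf D(H)$ of symplectic derivations. The cokernel $\mathsf C_s=\mathsf D_s(H)/\tau(\mathsf J_s)$ is a sum of irreducible modules $[\lambda]_{\SP}$, where $\lambda=(\lambda_1\geq\cdots\geq\lambda_g\geq0)$ has size $|\lambda|\in\{s+2,s,s-2,\ldots\}$.

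The first infinite families in the cokernel were Morita's $[2m+1]_{\SP}$ \cite{M} and Enomoto and Satoh's $[1^{4m+1}]_{\SP}$ \cite{ES}. Conant \cite{C} placed both in a much larger module. Write $H^{\la s\ra}\subset H^{\otimes s}$ for the traceless tensors and $\pi$ for the projection onto them. Let $D_{2s}$ act by rotations and by $v_1\cdots v_s\mapsto(-1)^{s+1}v_s\cdots v_1$. For $s\geq2$ the Enomoto-Satoh trace gives a map
$$\pi\circ\ES\colon \mathsf C_s\to\dih .$$
Conant's theorem is that this map is onto when $g\gg s$. In \cite{C2} he showed, again for $g\gg s$, that its kernel contains no representation of size $\geq s$. More recently Kuno and Sato \cite{KS} described the stable part of size $s-2$, and Naef and Willwacher \cite{NW} gave a formula for all multiplicities in $\mathsf C_s$ when $g\geq 3s$. All of these descriptions require a genus which grows at least linearly with $s$. The same is true of the rank in the parallel results for free groups \cite{S,Da}.

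Our main theorem says that a genus of $\sqrt s$ is enough for Conant's epimorphism.

\begin{theorem}\label{thm:onto}
Let $g,s\geq 2$. The image of $\pi\circ\ES$ contains the entire $[\lambda]_{\SP}$-isotypic part of $\dih$ whenever $\lambda_g\leq g$. In particular, there is an epimorphism
$$\mathsf C_s\twoheadrightarrow\dih\qquad\text{for all } s<g^2+g.$$
\end{theorem}

The theorem of \cite{C2} also holds in a quadratic range.

\begin{theorem}\label{thm:kernel}
Let $g\geq3$, $s\geq 2$ and $|\lambda|\geq s$. Suppose that $6s\leq (g-1)^2$, or that $\lambda$ has at most $g-2$ rows. Then $[\lambda]_{\SP}$ does not occur in the kernel of $\pi\circ\ES\colon\mathsf C_s\to\dih$. Hence for $6s\leq(g-1)^2$ the part of $\mathsf C_s$ of size $\geq s$ is isomorphic to $\dih$.
\end{theorem}

One would like to remove the bound on $s$ from Theorem~\ref{thm:onto} altogether (Conjecture~\ref{conj}). We have not been able to do this. We can do it if multiplicities are ignored.

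\begin{theorem}\label{thm:all}
Let $g\geq 4$. For every $s\geq2$, each irreducible constituent of $\dih$ occurs in the image of $\pi\circ\ES$, and so in $\mathsf C_s$.
\end{theorem}

These constituents were determined for $s\geq 11$ by Velmurugan \cite{V}. It follows that for $g\geq4$ and $s\geq11$, all but at most eight of the partitions of $s$ with at most $g$ rows occur in $\mathsf C_s$ (Corollary~\ref{cor:list}).

We close the introduction by comparing our method with earlier ones. It is easy to realize a cyclic word as a trace if there is a generator which the word does not use \cite{S}. This handles $\lambda_g=0$. When every generator is used, we pass from single wheels to products of wheels. If some generator occurs only $k$ times, we show that symmetrizing any $k+1$ edges produces a boundary in a suitable chain complex. The dihedral symmetry turns symmetrizers into antisymmetrizers, so only Young diagrams inside a $k\times k$ square can survive. This is the source of the quadratic range.

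The relation between wheels and the homology of divergence-free derivations is developed, in the stable range, by Dotsenko \cite{Do}; see also Powell \cite{Po}. Encoding products of traces by permutations goes back to Procesi and Razmyslov \cite{Pr,R}, and playing symmetrizers against antisymmetrizers is familiar from Kimura \cite{K}.

\section{Basic definitions}\label{sec:def}
Let $p_1,\ldots,p_g,q_1,\ldots,q_g$ be a symplectic basis of $H$. We call the $p_i$ \emph{letters} and write $L$ for their span. Let $\mathsf L\subset T$ be the free Lie algebra and the tensor algebra on $L$. For a word $w=a_1\cdots a_n$ put
$$w\cdot u=[a_1,[\ldots,[a_n,u]]],\qquad \overline w=(-1)^na_n\cdots a_1 .$$
Let $|w|$ be the class of $w$ in the space of cyclic words $|T|=T/[T,T]$. An element $e\in|T|$ is \emph{even} if $\overline e=e$ and \emph{odd} if $\overline e=-e$.

For a letter $x$ and $u\in\mathsf L$, let $u\partial_x$ be the derivation which sends $x$ to $u$ and kills the other letters. Let $\sE_s$ be the span of these for $u$ of degree $s+1$, and put $\sE=\bigoplus_{s\geq1}\sE_s$. Writing $u=\sum_x\frac{\partial u}{\partial x}x$ in $T$, the divergence is $\dv(u\partial_x)=|\frac{\partial u}{\partial x}|$. It satisfies the standard cocycle identity (see \cite{Po})
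\begin{equation}\label{cocycle}
\dv[D,E]=D\dv E-E\dv D.
\end{equation}

\begin{definition}
Let $\sW$ be the quotient of $|T|$ by the even elements and the words of length $\leq 1$. Let $\tr\colon\sE\to\sW$ be induced by $\dv$, and put $\sK=\ker\tr$.
\end{definition}

Thus $\sW_s=[L^{\otimes s}]_{D_{2s}}$ for $s\geq2$. The action of $\sE$ on $|T|$ commutes with the bar and descends to $\sW$. By \eqref{cocycle}, $\sK$ is a Lie subalgebra and $\tr(\sE)$ is a $\sK$-submodule. For $u_i\in\mathsf L$ we have in $\sW$
\begin{equation}\label{reverse}
|u_1|=0,\qquad |u_1\cdots u_\ell|=(-1)^{\ell+1}|u_\ell\cdots u_1|.
\end{equation}

Next we relate these objects to the cokernel. As in \cite[Section 2]{C}, we identify $\mathsf D_s(H)$ with the space of $H$-labeled trees with $s$ trivalent vertices, modulo AS, IHX and multilinearity. Give $p_i$ and $q_i$ the weights $\varepsilon_i$ and $-\varepsilon_i$ in $\mathbb Z^g$. For a weight $\mu$ put $|\mu|=\sum\mu_i$, and write $\mu_x$ for the coordinate belonging to the letter $x$. By the \emph{level $s$ part} of an $\SP(H)$-module we mean the sum of its weight spaces with $|\mu|=s$. It is a $\GL(L)$-module. We use three standard facts.
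\begin{enumerate}
\item The level $s$ part of $\mathsf D_s(H)$ is spanned by the trees with exactly one label $q_i$. Restricting derivations to $\mathsf L$ identifies it with $\sE_s$, compatibly with brackets.
\item The module $\dih$ is a sum of modules $[\lambda]_{\SP}$ with $|\lambda|=s$, and its level $s$ part is $\sW_s$. The level $s$ part of such a $[\lambda]_{\SP}$ is $[\lambda]_{\GL(L)}$. This holds in every genus \cite[\S17.3]{FH}.
\item The map $\ES$ joins two leaves of a tree in all ways, multiplying by the contraction of their labels \cite[Theorem 4.2]{C}. So on $\sE_s$ the map $\pi\circ\ES$ is a nonzero multiple of $\tr$.
\end{enumerate}
For $s\geq 2$ the trace vanishes on $\tau(\mathsf J_s)$ \cite{ES}. In small genus this follows by embedding $\Sigma_{g,1}$ in a larger surface. Put $\sM=\sE\cap\tau(\mathsf J)$. This is a $\GL(L)$-stable Lie subalgebra of $\sK$, and for $g\geq3$ it contains $\sE_1$ by \cite{J}. To summarize, the level $s$ parts of the image and the kernel of $\pi\circ\ES\colon\mathsf C_s\to\dih$ are
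\begin{equation}\label{reduction}
\tr(\sE_s)\qquad\text{and}\qquad\sK_s/\sM_s .
\end{equation}

\section{The construction}
By \eqref{cocycle}, the symmetric algebra $S(\sW)$ is an $\sE$-module under $D*F=DF+\tr(D)F$. We use the beginning of its Chevalley-Eilenberg complex $C_j=\ext^j\sE\otimes S(\sW)$:
\begin{align*}
\partial(D\otimes F)&=D*F,\\
\partial(D\wedge E\otimes F)&=E\otimes D*F-D\otimes E*F+[D,E]\otimes F.
\end{align*}

\begin{definition}
A \emph{diagram} has finitely many vertices, each with a first input, a second input and an output. Some of the outputs are matched with inputs by \emph{edges}. The remaining inputs, called \emph{leaves}, and the remaining outputs, called \emph{roots}, are labeled by letters. The roots are ordered. A \emph{wheel} is a connected rootless diagram all of whose first inputs are leaves.
\end{definition}

Read each vertex as a Lie bracket. A component with a root labeled $x$ is a tree, and has a value $u\partial_x\in\sE$. A rootless component has exactly one cycle. Cutting an edge of the cycle and inserting a new variable $z$ gives a Lie monomial $w\cdot z$ with $w\in T$. The value of the component is $|w|\in|T|$, which does not depend on the edge. Values respect AS and IHX, and these relations turn a rootless component into a combination of wheels. Projecting from $|T|$ to $\sW$ and multiplying, a diagram with $j$ roots gets a value in $C_j$.

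For a root $r$, let $\partial_r$ be the sum over all ways of joining $r$ to a leaf with the same label. The boundary operator is induced by $\partial=\partial_r$ on diagrams with one root, and by $\partial=\partial_{r_1}-\partial_{r_2}$ on diagrams with two.

Let $A=(e_0,\ldots,e_k)$ be a list of distinct edges of a diagram $\Gamma$. Write $\Sigma_A\Gamma$ for the sum of the $(k+1)!$ diagrams obtained by cutting these edges and rejoining the freed outputs to the freed inputs.

\begin{definition}
Let $x$ be a letter. Cut the edges in $A$ and label the freed inputs by $x$. Call these leaves \emph{new}, and call the leaves of $\Gamma$ labeled $x$ \emph{old}. Let $\alpha_i$ be the sum over joining the $i$th freed output to an old leaf, and $\beta_i$ the sum over joining it to a new leaf. Let $\rho_i$ make it the first root, with label $x$. Define
$$h^x_A\Gamma=\sum_{i=0}^k(-1)^i\,\alpha_0\cdots\alpha_{i-1}\,\rho_i\,\beta_{i+1}\cdots\beta_k\,\Gamma.$$
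\end{definition}

\begin{lemma}\label{lem:h}
Suppose $\Gamma$ has at most $k$ leaves labeled $x$. The following hold as formal sums of diagrams.
\begin{enumerate}
\item If $\Gamma$ is rootless, then $\partial h^x_A\Gamma=\Sigma_A\Gamma$.
\item If $\Gamma$ has one root, not labeled $x$, then $\partial h^x_A\Gamma=\Sigma_A\Gamma-h^x_A\partial\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Operations on different outputs commute. Joining the first root to a leaf replaces $\rho_i$ by $\alpha_i+\beta_i$, and the sum then telescopes to
$$\beta_0\cdots\beta_k\Gamma+(-1)^k\alpha_0\cdots\alpha_k\Gamma.$$
The first term is $\Sigma_A\Gamma$. The second is zero, as there are at most $k$ old leaves. This proves (1). In (2) the second root is only joined to leaves not labeled $x$, and this commutes with $h^x_A$.
\end{proof}

\section{Surjectivity in a quadratic range}
Fix $n$ vertices. For $\sigma\in\sym n$, let $W(\sigma)$ be obtained by joining the output of vertex $i$ to the second input of vertex $\sigma(i)$, and extend $W$ linearly to $\F\sym n$. A \emph{null term} is an expression of one of the forms
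$$W(\sigma)-\sgn(\sigma)W(\sigma^{-1}),\qquad\text{or}\qquad W(\sigma)\ \text{ where $\sigma$ has a fixed point.}$$
By \eqref{reverse}, a null term has value zero in $S(\sW)$, whatever trees are attached to the first inputs.

\begin{lemma}\label{lem:box}
Let $k\geq0$ and $n\geq\max(1,k^2)$. Every $W(\sigma)$ is a linear combination of null terms and of terms $\Sigma_AW(\sigma')$, where $A$ consists of $k+1$ edges.
\end{lemma}
\begin{proof}
The terms $\Sigma_AW(\sigma')$ correspond to the left multiples of the symmetrizers of the $(k+1)$-element subsets. These span a two-sided ideal $\mathcal I\subset\F\sym n$, namely the sum of the blocks whose Young diagram has more than $k$ columns. The anti-automorphism $\iota(\sigma)=\sgn(\sigma)\sigma^{-1}$ carries $\mathcal I$ to the sum of the blocks with more than $k$ rows. If $n>k^2$, then $\mathcal I+\iota\mathcal I=\F\sym n$.

If $n=k^2$, the only other block is the $k\times k$ square. This representation stays irreducible on $\sym{n-1}$, so $\F\sym{n-1}$ surjects onto its block. In both cases
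$$\F\sym n=\mathcal I+(1-\iota)\mathcal I+\F\sym{n-1},$$
and the last two summands give combinations of null terms.
\end{proof}

For later use we prove surjectivity with some letters held fixed.

\begin{proposition}\label{prop:onto}
Let $I$ be a set of letters, and let $\mu\in\mathbb N^g$ satisfy $\mu_x\leq|I|$ for some $x\in I$. Then every element of $\sW$ of weight $\mu$ is the trace of an element of $\sE$ which kills the letters outside $I$.
\end{proposition}
\begin{proof}
Let $\sE^I\subset\sE$ be spanned by the $u\partial_x$ with $x\in I$ and $u$ a monomial containing $x$. Equivalently, it is spanned by the derivations which kill the letters outside $I$ and have weight in $\mathbb N^g$. So it is a Lie subalgebra. We claim that
\begin{equation}\label{cyclic}
S(\sW)_\mu\subset U(\sE^I)*1 .
\end{equation}
We induct on $n=|\mu|$, the case $n=0$ being trivial. Choose $x\in I$ with $k=\mu_x$ minimal. Then $n\geq|I|k\geq k^2$. The space $S(\sW)_\mu$ is spanned by diagrams $W(\sigma)$ with letters at the first inputs. By Lemmas~\ref{lem:box} and \ref{lem:h}, it is spanned by the elements $\partial h^x_AW(\sigma)$.

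In any term of $h^x_AW(\sigma)$, start at the root and follow second inputs. The path ends at a new leaf, because no other leaf is a second input. Hence the term has value $D\otimes F$ with $D\in\sE^I$. The weight of $F$ is at most $\mu$ in each coordinate and has smaller sum, so $F\in U(\sE^I)*1$ by induction. Since $\partial(D\otimes F)=D*F$, this proves \eqref{cyclic}.

The subalgebra $\sE^I\cap\sK$ annihilates $1$. By the Poincar\'e-Birkhoff-Witt theorem, the weight $\mu$ part of $U(\sE^I)*1$ therefore has dimension at most $\dim S(\tr\sE^I)_\mu$. So \eqref{cyclic} forces $S(\tr\sE^I)_\mu=S(\sW)_\mu$. Taking linear parts gives $(\tr\sE^I)_\mu=\sW_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onto}]
Take $I$ to be the set of all letters. If $|\lambda|=s$ and $\lambda_g\leq g$, then by \eqref{reduction} the cokernel of $\pi\circ\ES$ has no vector of weight $\lambda$. So it does not contain $[\lambda]_{\SP}$. If $s<g^2+g$, every partition of $s$ has $\lambda_g\leq g$.
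\end{proof}

The following consequence is used in both of the remaining sections. Let $\sG\subset|T|$ be the $\sK$-submodule generated by the powers $|a^m|$, for $a\in L$ and $m\geq0$. It is $\GL(L)$-stable.

\begin{corollary}\label{cor:gen}
Let $g\geq2$. Every cyclic word in which some letter $x$ occurs at most $g-1$ times lies in $\sG$.
\end{corollary}
\begin{proof}
Use braces for the class in $|T|$ of a symmetrized product. By Poincar\'e-Birkhoff-Witt and polarization, it suffices to treat
$$f=\{y^i,x^\ell,u_1,\ldots,u_t\}$$
of degree at most $g-1$ in $x$. Here $y\neq 0$ lies in the span of the other letters, and each $u_j\in\mathsf L$ is homogeneous of degree $\geq2$ and homogeneous in $x$. We induct on $t+\ell$. If $t=0$, then $f$ is a combination of powers $|a^m|$.

Otherwise, change basis so that $y$ is a letter. Apply Proposition~\ref{prop:onto} to $\tr(u_t\partial_y)$, with $I$ the set of letters other than $y$. Subtracting the result from $u_t\partial_y$ gives $D\in\sK$ with $Dy=u_t$, and we may take $D$ to raise the degree in $x$ by that of $u_t$. Now $D\{y^{i+1},x^\ell,u_1,\ldots,u_{t-1}\}$ lies in $\sG$ by induction. It equals $(i+1)f$ plus the terms in which $D$ acts on an $x$ or on a $u_j$. Those terms have smaller $t+\ell$, so $f\in\sG$.
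\end{proof}

\section{The kernel of the trace}
In this section $g\geq3$. By \eqref{reduction} we have to compare $\sK$ with $\sM$. We start with the weights which leave letters to spare, where the calculation is of the kind used by Satoh \cite{S}.

\begin{lemma}\label{lem:spare}\
\begin{enumerate}
\item If $u\in\mathsf L$ has degree $\geq2$ and does not involve $x$, then $u\partial_x\in\sM$.
\item If $\mu_x=\mu_{x'}=0$ for two different letters $x,x'$, then $\sK_\mu=\sM_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y\neq x$ is a letter and $v$ does not involve $x$, then $[v\partial_x,[y,x]\partial_x]=[y,v]\partial_x$. This gives (1) by induction on the degree.

For (2) we may assume $s=|\mu|\geq2$. Write $w_x=(w\cdot x)\partial_x$. The space $\sE_\mu$ is spanned by elements $v\partial_y$, $w_x$ and $w_{x'}$, where $y,v,w$ involve neither $x$ nor $x'$. By (1) and $\GL(L)$-stability, $\sM$ contains
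$$[v\partial_x,x\partial_y]=v\partial_y-\Big(\frac{\partial v}{\partial y}\Big)_x,\qquad
[(w\cdot x')\partial_x,(w'\cdot x)\partial_{x'}]=(w'w)_{x'}-(ww')_x,$$
where $w'$ may be empty. So modulo $\sM$ every element of $\sE_\mu$ has the form $w_x$, and the class of $w_x$ depends only on $|w|=\dv w_x$. As $\sM\subset\sK$, it remains to show that $(w+\overline w)_x\in\sM$.

Say $x=p_1$ and $x'=p_2$, and let $H'$ be the span of $p_1,q_1,p_2,q_2$. Consider the map $H'\otimes H'\to\mathsf C_s$ which sends $b\otimes b'$ to the tree $w\cdot b'$ with its root labeled $b$. It is $\SP(H')$-equivariant, and it kills $q_1\otimes p_2$ by (1). Since $S^2H'$ is irreducible and does not occur in $\ext^2H'$, the map kills $S^2H'$. Finally, AS shows that $q_1\otimes p_1+p_1\otimes q_1$ maps to $\pm(w+\overline w)_x$.
\end{proof}

For the other weights we construct an inverse to the divergence, modulo boundaries. This requires a local version of Lemma~\ref{lem:box}. Fix $k\geq1$ and put $N=2k^2$.

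\begin{definition}
A \emph{window} in a diagram is a sequence of distinct vertices $z_1,\ldots,z_N$ such that the output of each $z_{i+1}$ is joined to the second input of $z_i$, and the output of $z_1$ is not a root. A \emph{rewiring} of the window is obtained by permuting the endpoints of the $N$ edges which leave its vertices.
\end{definition}

We record a rewiring as a word ending in $z_N$ times a product of cyclic words, with each $z_i$ used once. The original wiring is $z_1\cdots z_N$.

\begin{lemma}\label{lem:window}
There is a formal identity
$$z_1\cdots z_N=\sum_jc_j\,\Sigma_{A_j}R_j+Z,$$
where $c_j\in\F$, each $R_j$ is a rewiring, each $A_j$ consists of $k+1$ of its $N$ edges, and $Z$ is a combination of products of a word with a null term.
\end{lemma}
\begin{proof}
Razmyslov \cite{R} proved that in characteristic $0$, a nonunital associative algebra with the identity $a^k=0$ satisfies $a_1\cdots a_{k^2}=0$. Suppose the word of a rewiring has length greater than $k^2$. Applying the multilinear form of this theorem to its first $k^2$ symbols, we write the rewiring as a combination of sums
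$$\sum_{\sigma\in\sym k}w\,w_{\sigma(1)}\cdots w_{\sigma(k)}\,w_0\,F .$$
Here $w_0,\ldots,w_k$ are nonempty words, $w$ may be empty, and $F$ is the product of cyclic words. Let $A$ consist of the edges leaving the first symbols of $w_0,\ldots,w_k$. Then $\Sigma_A(ww_1\cdots w_kw_0F)$ is the displayed sum plus terms in which some of $w_1,\ldots,w_k$ have closed up into cycles. These terms have shorter words.

By induction we are reduced to rewirings whose word has length at most $k^2$. Their cyclic words contain at least $k^2$ symbols in total, and Lemma~\ref{lem:box} applies to them.
\end{proof}

Fix one such identity. For a window $P$ in $\Gamma$, let $\Gamma_R$ be the result of rewiring $P$ according to $R$, and define
$$h^x_P\Gamma=\sum_jc_j\,h^x_{A_j}\Gamma_{R_j}.$$
This operation only alters the edges leaving $P$ and attaches outputs to leaves. It therefore has the following \emph{locality} property: the value of $h^x_P\Gamma$ respects AS and IHX at vertices outside $P$, and respects the relations \eqref{reverse} on cycles disjoint from $P$.

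Now fix letters $x\neq x'$ and a weight $\mu$ with
\begin{equation}\label{hyp}
\mu_x\leq k,\qquad\mu_{x'}\leq k,\qquad s=|\mu|\geq 3N .
\end{equation}
All diagrams below have weight $\mu$, and so have $s$ vertices. The symbol $y$ stands for either $x$ or $x'$, and $\equiv$ means equality in $C_1/\partial C_2$. Lemmas~\ref{lem:h} and \ref{lem:window} give
\begin{align}
\partial h^y_P\Gamma&=\Gamma-\Gamma_Z&&\text{formally, if $\Gamma$ is rootless,}\label{h0}\\
\Gamma&\equiv h^y_P\partial\Gamma&&\text{if $\Gamma$ has one root, not labeled $y$.}\label{h1}
\end{align}

\begin{lemma}\label{lem:two}
Let $\Gamma$ be rootless.
\begin{enumerate}
\item If $P$ and $Q$ are disjoint windows, then $h^x_P\Gamma\equiv h^{x'}_Q\Gamma$.
\item Suppose a component of $\Gamma$ is a wheel with more than $2N$ vertices. Then the class of $h^y_P\Gamma$ is the same for both values of $y$ and all windows $P$ in that wheel.
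\end{enumerate}
\end{lemma}
\begin{proof}
Every term of $h^x_P\Gamma$ has root $x$ and still has the window $Q$. By \eqref{h1} and \eqref{h0},
$$h^x_P\Gamma\equiv h^{x'}_Q\partial h^x_P\Gamma=h^{x'}_Q\Gamma-h^{x'}_Q\Gamma_Z.$$
The null terms in $\Gamma_Z$ use only vertices of $P$, so the last term vanishes by locality. This proves (1). For (2), note that two windows which differ by one step around the wheel are both disjoint from some third window, and apply (1).
\end{proof}

Cyclic words form a basis of $|T|$. So Lemma~\ref{lem:two}(2) gives a linear map
$$\theta\colon|T|_\mu\to C_1/\partial C_2,\qquad \theta(\Gamma)=h^y_P\Gamma\ \text{ for a wheel }\Gamma.$$
For any connected rootless $\Gamma$, we write $\theta(\Gamma)$ for $\theta$ of its value in $|T|$. A window in $\Gamma$ is a \emph{rim window} if it lies on the cycle and its first inputs are leaves. It is \emph{terminal} if its first inputs and the second input of $z_N$ are leaves.

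\begin{lemma}\label{lem:theta}
Let $\Gamma$ be connected and rootless. Then $h^y_P\Gamma\equiv\theta(\Gamma)$ if the window $P$ is a rim window, or is disjoint from a rim window, or is terminal.
\end{lemma}
\begin{proof}
In the first case, AS and IHX outside $P$ turn $\Gamma$ into a combination of wheels, and we use locality. The second case follows from the first by Lemma~\ref{lem:two}(1). In the third case, regard the subtree $P$ as a single leaf, and use AS and IHX to turn the rest into wheels with $s-N$ vertices. Since $s-N-1\geq N$, each resulting diagram has a rim window disjoint from $P$.
\end{proof}

\begin{proposition}\label{prop:comm}
Assume \eqref{hyp}, and also $k\leq g-1$ and $s<g^2+g$. Then $\sK_\mu\subset[\sK,\sK]+\sM$.
\end{proposition}
\begin{proof}
\emph{Step 1: $V\otimes1\equiv\theta(\dv V)$ for all $V\in\sE_\mu$.}

We may assume $V=(w\cdot a)\partial_b$ for a word $w$ and letters $a,b$. Its diagram is a chain of $s$ vertices. Let $P$ consist of the $N$ vertices farthest from the root, and choose $y\neq b$. By \eqref{h1}, $V\otimes 1\equiv h^y_P\partial V$. Consider a term of $\partial V$. If the root was joined to a leaf outside $P$, then $P$ is terminal. Otherwise the first $N$ vertices of the chain form a rim window disjoint from $P$. In both cases Lemma~\ref{lem:theta} applies.

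\emph{Step 2: $\theta(De)\equiv0$ if $D\in\sK$ and $e\in|T|$ are weight vectors of total weight $\mu$, and $e$ is even.}

Let $j$ be the order of $D$. First suppose $j\geq N$. Then $De$ is a combination of elements $|uw|+|\overline{uw}|$, where $w$ is a word and $u$ is a Lie monomial given by a chain of $j$ vertices. Represent the two summands by diagrams in which $u$ hangs from the cycle. They differ by a sign and a reversal of the cycle, and they share a terminal window $P$ inside $u$. By Lemma~\ref{lem:theta} we may compute $\theta$ on both using $h^x_P$. The results cancel by locality and \eqref{reverse}.

Now suppose $j<N$. Let $\Gamma$ be any wheel with the weight of $e$. It has $s-j>2N$ vertices. Fix a window $P$ in it. Write $D=\sum d_iD_i$ with each $D_i$ a tree, and choose $y_i\in\{x,x'\}$ different from the root label of $D_i$. Apply \eqref{h1} to $D_i\sqcup\Gamma$. When the root is joined to a leaf of $\Gamma$, the window $P$ either remains a rim window or is disjoint from one. So these terms contribute $\theta(D_i\Gamma)$. The other terms contribute $h^{y_i}_P(\partial D_i\sqcup\Gamma)$, and by Lemma~\ref{lem:two}(2) we may replace $y_i$ by $x$ here. Summing over $i$ gives
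$$D\otimes\Gamma\equiv\theta(D\Gamma)+h^x_P\Big(\sum d_i\,\partial D_i\sqcup\Gamma\Big).$$
Since $\tr D=0$, the sum $\sum d_i\partial D_i$ vanishes modulo AS, IHX and \eqref{reverse}. So the last term is zero by locality. By linearity $\theta(De)\equiv D\otimes e$, and this is zero because $e=0$ in $\sW$.

\emph{Step 3: conclusion.}

Let $V\in\sK_\mu$, so that $\dv V$ is even. By Corollary~\ref{cor:gen},
$$\dv V=e_0+\sum_{i\geq 1} D_ie_i,$$
with $D_i\in\sK$ and $e_0$ a combination of powers $|a^s|$. Taking even parts and weight components, we may assume that each $D_ie_i$ is as in Step 2, and that $e_0$ is even of weight $\mu$. If $s$ is odd, then $e_0=0$. If $s$ is even, then $(p_1^s\cdot p_2)\partial_{p_2}$ has the even divergence $|p_1^s|$, so it lies in $\sM$ by Lemma~\ref{lem:spare}(2). Using the action of $\GL(L)$, we find in either case $E\in\sM_\mu$ with $\dv E=e_0$. Steps 1 and 2 now show that $(V-E)\otimes1$ is a boundary.

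By Proposition~\ref{prop:onto}, $\tr$ is onto in orders $\leq s$. Consider the map of $\sE$-modules
$$U(\sE)\otimes_{U(\sK)}\F\to S(\sW),\qquad u\otimes 1\mapsto u*1.$$
In orders $\leq s$ it is surjective by \eqref{cyclic}, and the two sides have equal dimension by Poincar\'e-Birkhoff-Witt. By Shapiro's lemma, $V\mapsto V\otimes1$ therefore induces an isomorphism $\sK/[\sK,\sK]\to H_1(\sE;S(\sW))$ in order $s$. Hence $V-E\in[\sK,\sK]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We first show by induction on $s$ that $\sK_s=\sM_s$ when $6s\leq(g-1)^2$. This is clear for $s=1$. Suppose $\mu$ is a highest weight of the $\GL(L)$-module $\sK_s/\sM_s$. Lemma~\ref{lem:spare}(1) gives $\mu_g\geq0$, and then Lemma~\ref{lem:spare}(2) gives $k=\mu_{g-1}\geq1$. From
$$(g-1)k\leq s\leq(g-1)^2/6$$
we get $6k\leq g-1$, and so $3N=6k^2\leq s$. Proposition~\ref{prop:comm} applies with $x=p_{g-1}$ and $x'=p_g$. By induction the order $s$ part of $[\sK,\sK]$ lies in $\sM$. So $\sK_\mu=\sM_\mu$, a contradiction.

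Now suppose $[\lambda]_{\SP}$ occurs in the kernel and $|\lambda|\geq s$. Then $|\lambda|$ is $s$ or $s+2$. Accordingly $\mu=\lambda$ or $\mu=\lambda-2\varepsilon_1$ is a weight of $[\lambda]_{\SP}$ with $|\mu|=s$, and $\sK_\mu\neq\sM_\mu$ by \eqref{reduction}. We have just excluded this when $6s\leq(g-1)^2$. If $\lambda$ has at most $g-2$ rows, it is excluded by Lemma~\ref{lem:spare}(2). The last assertion of the theorem follows from Theorem~\ref{thm:onto}.
\end{proof}

\section{Representation theory in fixed genus}
To reach all orders we multiply extremal weight vectors, a standard device in invariant theory. We start from the following part of \cite[Theorem 1.1]{V}, which is used only in this section.

\begin{theorem}[Velmurugan]\label{thm:V}
Let $n\geq11$, and let $\nu$ be a partition of $n$ whose first row and first column have length at most $n-3$. Then $[\nu]_{\sym n}$ contains both of the characters of $D_{2n}$ which are trivial on rotations.
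\end{theorem}

By Schur-Weyl duality, if such a $\nu$ has at most $g$ rows, then $[\nu]_{\GL(L)}$ occurs in both the even and the odd part of $|T|$.

Let $|T|^*$ be the graded dual of $|T|$. The coproduct $\Delta$ on $T$ for which the letters are primitive is an algebra map, so $\phi\psi=(\phi\otimes\psi)\Delta$ defines a product on $|T|^*$. This product is $\GL(L)$-equivariant, and parities add. Say that $\phi\neq0$ has \emph{type} $\nu$ if it is a lowest weight vector of weight $-\nu$. A $\GL(L)$-submodule of $|T|$ on which such a $\phi$ is nonzero contains $[\nu]_{\GL(L)}$.

\begin{lemma}\label{lem:product}\
\begin{enumerate}
\item If $\phi$ has type $\nu$ and $\nu_g\leq g-1$, then $\phi$ is nonzero on $\sG$.
\item If $\phi$ and $\psi$ are nonzero on $\sG$, then so is $\phi\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate from Corollary~\ref{cor:gen}. For (2), define a polynomial function on $\sK\times L$ by
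$$\widetilde\phi(D,a)=\sum_{j,m\geq0}\frac{\phi(D^j|a^m|)}{j!\,m!}=\phi\big(|\exp(e^Da)|\big).$$
It involves only finitely many coordinates. The powers $D^j$ span $U(\sK)$, so $\widetilde\phi=0$ exactly when $\phi$ vanishes on $\sG$. Since $e^Da$ is a Lie series, $\exp(e^Da)$ is group-like. Hence $\widetilde{\phi\psi}=\widetilde\phi\,\widetilde\psi$, and a product of nonzero polynomials is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $[\lambda]_{\SP}$ occur in $\dih$. If $\lambda_g\leq4$, then Theorem~\ref{thm:onto} applies. Otherwise $\lambda=\nu+(c^g)$ with $\nu_g=3$ and $c\geq2$. Thus $\lambda$ is the sum of $\nu$ and some copies of $(2^g)$ and $(3^g)$.

As $3g\geq12$, Theorem~\ref{thm:V} provides functionals of types $\nu$ and $(3^g)$ of either parity. There is also a functional of type $(2^g)$ of some parity. Indeed, $[g,g]_{\sym{2g}}$ is the space of $\mathrm{SL}_2$-invariants in $(\F^2)^{\otimes2g}$, and the long cycle permutes its basis of noncrossing matchings up to the sign $-1$. So the long cycle permutes a basis of $[2^g]_{\sym{2g}}=[g,g]_{\sym{2g}}\otimes\sgn$, and has a fixed vector there.

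Multiply these functionals, choosing the parity of the factor of type $\nu$ so that the product $\phi$ is odd. Since $3\leq g-1$, Lemma~\ref{lem:product} shows that $\phi$ is nonzero on $\sG$. It has type $\lambda$, and it factors through $\sW$. So the image of $\sG$ in $\sW$ contains $[\lambda]_{\GL(L)}$.

This image lies in $\tr(\sE)$, because $\tr(\sE)$ is stable under $\sK$ and $\GL(L)$ and contains $|p_1^m|=\tr((p_1^m\cdot p_2)\partial_{p_2})$. The theorem now follows from \eqref{reduction}.
\end{proof}

Combining Theorems~\ref{thm:all} and \ref{thm:V} gives an explicit statement.

\begin{corollary}\label{cor:list}
Let $g\geq4$ and $s\geq11$. Let $\lambda$ be a partition of $s$ with at most $g$ rows, other than $(s)$, $(s-1,1)$, $(s-2,2)$, $(s-2,1,1)$ and their transposes. Then $[\lambda]_{\SP}$ occurs in $\mathsf C_s$.
\end{corollary}

In genus $1$ the trace is not onto, since $\mathsf D_3(H)=0$ while $[H^{\la3\ra}]_{D_6}=[3]_{\SP}$. We expect this to be the only exceptional genus.

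\begin{conjecture}\label{conj}
For all $g,s\geq2$, the map $\pi\circ\ES\colon\mathsf C_s\to\dih$ is onto.
\end{conjecture}

By Theorem~\ref{thm:onto}, this remains open only for partitions which contain a rectangle with $g$ rows and $g+1$ columns.

\end{document}
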